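\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathcal{L}_2}

\begin{document}

\title[A short route to unique continuation]
{A short route from resolvent estimates to unique continuation for the Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Seo proved that a uniform weighted $L^2$ resolvent estimate with small constant, together with a Muckenhoupt condition on the potential, implies unique continuation for the inequality $|(i\partial_t+\Delta)u|\leq|V(x)u|$. We give a proof that uses only Plancherel's theorem and a passage to the limit. It needs no Muckenhoupt condition, and it shows that the solutions in question are zero whether or not they are assumed to vanish anywhere. We also obtain the Carleman estimate behind Seo's argument from Poisson's formula, again without the Muckenhoupt condition. This yields unique continuation for potentials that are small only on thin strips or small balls.
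\end{abstract}

\maketitle

\section{Introduction and main results}

A harmonic function on a connected open set is determined by its values on any small ball, because it is analytic. For equations with rough coefficients analyticity is lost, and since the work of Carleman \cite{Ca} the usual substitute has been an a priori estimate with an exponential weight. Here we consider the Schr\"odinger inequality
\begin{equation}\label{ineq}
|Pu(x,t)|\leq|V(x)u(x,t)|,\qquad P=i\partial_t+\Delta,
\end{equation}
where $(x,t)\in\R^{n+1}$, $n\geq2$, and $V:\R^n\to\C$ is measurable.

Kenig and Sogge \cite{KS} proved unique continuation from a half space for time-dependent potentials in $L^{(n+2)/2}(\R^{n+1})$. That class contains no nonzero time-independent potential. Seo treated \eqref{ineq} first for the Fefferman--Phong class \cite{S1}, and then in \cite{S2} under the abstract hypothesis
\begin{equation}\label{res}
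\|(-\Delta-z)^{-1}f\|_{L^2(|V|)}\leq C(V)\|f\|_{L^2(|V|^{-1})},\qquad z\in\C\setminus\R.
\end{equation}

We need some notation to state his result. Let $[V]\in[0,\infty]$ be the least constant for which \eqref{res} holds for all $f\in L^2\cap L^2(|V|^{-1})$. Functions in $L^2(|V|^{-1})$ are understood to vanish almost everywhere on $\{V=0\}$. A class $\mathcal R$ of potentials is of \emph{resolvent type} if it carries a quantity $[\,\cdot\,]_{\mathcal R}$ with $[V]\leq[V]_{\mathcal R}$. For functions on $\R^{n+1}$ we write
\[
\|f\|_+=\|f\|_{L^2_{t,x}(|V|)},\qquad
\|f\|_-=\|f\|_{L^2_{t,x}(|V|^{-1})},\qquad
\LL=\{f\in L^2(\R^{n+1}):\|f\|_-<\infty\}.
\]
The space $\mathcal H^1_t(\LL)\cap\mathcal H^2_x(\LL)$ consists of the functions that lie in $\LL$ together with their first derivative in $t$ and their derivatives of order at most two in $x$. A prime denotes the spatial component of a vector in $\R^{n+1}$.

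\begin{thm}[Seo {\cite[Theorems 1.4 and 1.5]{S2}}]\label{seo}
Let $\mathcal R$ be of resolvent type, let $V\in\mathcal R$ with $[V]_{\mathcal R}$ sufficiently small, and let $u\in\mathcal H^1_t(\LL)\cap\mathcal H^2_x(\LL)$ satisfy \eqref{ineq}. Let $\nu\in\R^{n+1}$ be a unit vector, and suppose that $|V|$ is an $A_2$ weight uniformly on lines parallel to $\nu'$.
\begin{enumerate}
\item[(i)] If $u$ vanishes in a half space with normal $\nu$, then $u\equiv0$.
\item[(ii)] If $u$ vanishes on the outer side of a sphere near a point $p$ at which the outward normal is $\nu$, then $u$ vanishes near $p$.
\end{enumerate}
\end{thm}

The proof in \cite{S2} first derives a weighted estimate for $e^{it\Delta}$, by limiting absorption and Fourier restriction or by Kato smoothing. It then obtains a Carleman estimate from the weighted Littlewood--Paley and Marcinkiewicz theorems, and ends with an absorption argument on successive strips. We know of no later simplification. Our main result shows that all of these steps can be omitted.

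\begin{thm}\label{main}
Suppose that $[V]<1$. If $u\in L^2(\R^{n+1})$ satisfies \eqref{ineq} and $Pu\in\LL$, then $u\equiv0$.
\end{thm}

Every $u\in\mathcal H^1_t(\LL)\cap\mathcal H^2_x(\LL)$ satisfies $u\in L^2$ and $Pu\in\LL$. Hence \emph{Theorem \ref{main} contains both parts of Theorem \ref{seo}}, with the explicit condition $[V]_{\mathcal R}<1$ and with no $A_2$ assumption. Its complete proof is Section \ref{sec2}.

Theorem \ref{main} does not assume that $u$ vanishes anywhere. Thus, under the hypotheses of Theorem \ref{seo}, square integrability in time and smallness of $V$ already force $u\equiv0$. The vanishing assumption does matter when $V$ is small only on strips or balls, a situation also considered in \cite{S2} for particular classes. There a Carleman estimate is useful, so we give a short proof of that as well.

\begin{thm}\label{carl}
Suppose that $[V]<\infty$, and let $\phi$ be a real linear function on $\R^{n+1}$. If $e^\phi u\in L^2$ and $e^\phi Pu\in\LL$, then
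\[
\|e^\phi u\|_+\leq2[V]\,\|e^\phi Pu\|_-.
\]
\end{thm}

For $u\in C_0^\infty$ this is \cite[Proposition 5.1]{S2}, with the $A_2$ assumption removed and the constant made explicit. It has a global and a local consequence. For a unit vector $\omega\in\R^n$, put $S_{c,c+\delta}=\{x:c<\langle x,\omega\rangle\leq c+\delta\}$.

\begin{thm}\label{global}
Suppose that $[V]<\infty$, and that for each $c\in\R$ there is $\delta>0$ with $[\chi_{S_{c,c+\delta}}V]<1/2$. Let $u$ satisfy \eqref{ineq}, with $u,\nabla_xu,Pu\in L^2(\R^{n+1})$. If $u$ vanishes in a half space $\{(x,t):\langle x,\omega\rangle<c_0\}$, then $u\equiv0$.
\end{thm}

\begin{thm}\label{local}
Let $p$ be a point of a sphere in $\R^{n+1}$, and suppose that $[\chi_BV]<1/2$ for some ball $B\subset\R^n$ centered at $p'$. Let $u$ satisfy \eqref{ineq} in a neighborhood $N$ of $p$, with $u,\nabla_xu,Pu\in L^2(N)$ and $u,\nabla_xu\in L^2(N,|V|^{-1})$. If $u$ vanishes in the part of $N$ outside the sphere, then $u$ vanishes near $p$.
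\end{thm}

Several of the ideas we use are known. The proof of Theorem \ref{main} is a space-time version of the argument by which a small resolvent bound excludes eigenvalues. That principle goes back to Kato \cite{K}, and our limiting step is the one used by Frank and Simon \cite[Proposition 3.1]{FS}. Lemma \ref{lift}, which we reprove, occurs as one step of \cite[Section 5]{S2}. The passage from resolvent estimates to Carleman estimates originates with Kenig, Ruiz and Sogge \cite{KRS}. Our proof of Theorem \ref{carl} borrows analyticity in a complex frequency from the theory of Faddeev's Green function \cite{Fa}, and the positivity of the imaginary part of the resolvent from Kato's theory \cite{K}. We have not seen these two combined in this way. Theorems \ref{global} and \ref{local} then follow by the standard absorption argument, in the geometry of \cite{S2}.

The paper is arranged as follows. Section \ref{sec2} proves Theorem \ref{main}, and with it Theorem \ref{seo}. The later sections are not needed for that purpose. Section \ref{sec3} proves Theorem \ref{carl}, Sections \ref{sec4} and \ref{sec5} prove Theorems \ref{global} and \ref{local}, and Section \ref{sec6} contains an example.

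Derivatives are taken in the sense of distributions. The Fourier transform is unitary, $(\xi,\tau)$ is dual to $(x,t)$, and $m(D)$ is the Fourier multiplier with symbol $m$. We shall use \eqref{ineq} in the form
\begin{equation}\label{use}
\|\rho Pu\|_-\leq\|\rho u\|_+\qquad\text{for every measurable function }\rho.
\end{equation}

\section{Resolvent estimates and proof of the main theorem}\label{sec2}

For $z\in\C\setminus\R$, let $T_z$ be the multiplier on $L^2(\R^{n+1})$ with the bounded symbol $(\tau+|\xi|^2-z)^{-1}$.

\begin{lem}\label{lift}
If $[V]<\infty$ and $F\in\LL$, then $\|T_zF\|_+\leq[V]\,\|F\|_-$.
\end{lem}

\begin{proof}
Let $\widetilde F(x,\tau)$ be the Fourier transform of $F$ in $t$ alone. This transform preserves the norms $\|\cdot\|_2$ and $\|\cdot\|_\pm$, because $V$ does not depend on $t$. For almost every $\tau$,
\[
\widetilde{T_zF}(\cdot,\tau)=\big(-\Delta-(z-\tau)\big)^{-1}\widetilde F(\cdot,\tau).
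\]
Apply \eqref{res} for each such $\tau$, square, and integrate in $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $F=Pu$, so that $\widehat F=-(\tau+|\xi|^2)\widehat u$. For $\varepsilon>0$ let $u_\varepsilon=-T_{i\varepsilon}F$. Then
\[
\widehat{u_\varepsilon}=\frac{\tau+|\xi|^2}{\tau+|\xi|^2-i\varepsilon}\,\widehat u .
\]
The fraction has modulus at most $1$, and it tends to $1$ as $\varepsilon\to0$ outside the null set $\{\tau=-|\xi|^2\}$. Hence $u_\varepsilon\to u$ in $L^2$, and almost everywhere along a sequence. By \eqref{use}, Fatou's lemma and Lemma \ref{lift},
\[
\|F\|_-\leq\|u\|_+\leq\sup_{\varepsilon>0}\|u_\varepsilon\|_+\leq[V]\,\|F\|_-.
\]
Since $\|F\|_-<\infty$ and $[V]<1$, we get $F=0$. Thus every $u_\varepsilon$ is zero, and so is $u$.
\end{proof}

\section{Carleman estimates}\label{sec3}

In this section $[V]<\infty$. Write $\phi(x,t)=\langle a,x\rangle+bt$. Then
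\[
e^\phi Pe^{-\phi}=i\partial_t+\Delta-2\langle a,\nabla_x\rangle+|a|^2-ib
\]
has symbol $-(\lambda+i\mu)$, where
\[
\lambda=\tau+|\xi|^2-|a|^2,\qquad\mu=2\langle a,\xi\rangle+b .
\]
Let $\sigma=1$ where $\mu\geq0$ and $\sigma=-1$ where $\mu<0$. For $\varepsilon>0$ we regularize $(\lambda+i\mu)^{-1}$ by the bounded symbol
\[
M_\varepsilon=\frac1{\lambda+i\mu+i\varepsilon\sigma}=\frac1{\lambda+i\sigma(|\mu|+\varepsilon)} .
\]

\begin{lem}\label{mult}
For $f,g\in\LL$ we have $|\langle M_\varepsilon(D)f,g\rangle|\leq2[V]\,\|f\|_-\|g\|_-$.
\end{lem}

\begin{proof}
For $s\in\R$, let $m_s=(\lambda+s\mu+i\varepsilon)^{-1}$. Completing the square gives $\lambda+s\mu=\tau+|\xi+sa|^2+c_s$ with a real constant $c_s$. Therefore
\[
m_s(D)=e^{-is\langle a,x\rangle}\,T_{-c_s-i\varepsilon}\,e^{is\langle a,x\rangle}.
\]
Unimodular factors do not change $\|\cdot\|_\pm$. So Lemma \ref{lift} and the Cauchy--Schwarz inequality give
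\[
|\langle m_s(D)f,g\rangle|\leq[V]\,\|f\|_-\|g\|_-.
\]

The function $\zeta\mapsto(\lambda+\zeta|\mu|+i\varepsilon)^{-1}$ is holomorphic and bounded on the closed upper half plane. Poisson's formula at $\zeta=i$, followed by the substitution $s\to-s$ if $\mu<0$, reads
\[
m:=\frac1{\lambda+i(|\mu|+\varepsilon)}=\frac1\pi\int_\R m_s\,\frac{ds}{1+s^2}.
\]
Since $|m_s|\leq1/\varepsilon$, Fubini's theorem applies and yields
\begin{equation}\label{avg}
\Big|\int m\,\widehat f\,\overline{\widehat g}\Big|\leq[V]\,\|f\|_-\|g\|_-,\qquad f,g\in\LL.
\end{equation}

Now $M_\varepsilon=\operatorname{Re}m+i\sigma\operatorname{Im}m$. Interchanging $f$ and $g$ shows that \eqref{avg} holds for $\overline m$, and hence for $\operatorname{Re}m$. For the second term, note that $\operatorname{Im}m<0$ everywhere. So \eqref{avg} with $g=f$ gives
\[
\int|\operatorname{Im}m|\,|\widehat f|^2=\Big|\operatorname{Im}\int m\,|\widehat f|^2\Big|\leq[V]\,\|f\|_-^2 ,
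\]
and likewise for $g$. By the Cauchy--Schwarz inequality,
\[
\Big|\int\sigma\,(\operatorname{Im}m)\,\widehat f\,\overline{\widehat g}\Big|
\leq\int|\operatorname{Im}m|\,|\widehat f|\,|\widehat g|\leq[V]\,\|f\|_-\|g\|_-.
\]
Adding the two contributions proves the lemma.
\end{proof}

The last step is the reason no $A_2$ condition appears: we never have to bound $\sigma(D)$ on a weighted space.

We shall use the following form of duality. If $h\in L^2$ and $A<\infty$, then
\begin{equation}\label{dual}
|\langle h,g\rangle|\leq A\|g\|_-\ \text{ for all }g\in\LL\quad\Longrightarrow\quad\|h\|_+\leq A .
\end{equation}
To see this, take $g=\chi_{\{|V|\leq k\}}|V|h$ and let $k\to\infty$.

Theorem \ref{carl} is the case $E=\R^n$ of the next proposition.

\begin{prop}\label{split}
Suppose that $v=e^\phi u\in L^2$ and $G=e^\phi Pu\in\LL$. Then for every measurable $E\subset\R^n$,
\[
\|\chi_Ev\|_+\leq2[\chi_EV]\,\|\chi_EG\|_-+2[V]\,\|\chi_{\R^n\setminus E}G\|_-.
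\]
\end{prop}

\begin{proof}
We have $\widehat G=-(\lambda+i\mu)\widehat v$. The symbol $(\lambda+i\mu)M_\varepsilon$ has modulus at most $1$ and tends to $1$ outside the null set $\{\lambda=0\}$. Hence $-M_\varepsilon(D)G\to v$ in $L^2$ as $\varepsilon\to0$. For $g\in\LL$ it follows that
\[
\langle\chi_Ev,g\rangle=-\lim_{\varepsilon\to0}\Big(\langle M_\varepsilon(D)\chi_EG,\chi_Eg\rangle+\langle M_\varepsilon(D)\chi_{\R^n\setminus E}G,\chi_Eg\rangle\Big).
\]
Apply Lemma \ref{mult} to the first term with the potential $\chi_EV$, which satisfies $[\chi_EV]\leq[V]$, and to the second term with the potential $V$. Then use \eqref{dual}.
\end{proof}

\section{Global unique continuation}\label{sec4}

Theorem \ref{carl} at once extends Theorem \ref{main}, with threshold $1/2$, to solutions that may grow exponentially in one direction. For a solution supported in $\{\langle(x,t),\nu\rangle\leq0\}$ one may take $\phi=\beta\langle(x,t),\nu\rangle$ with any $\beta>0$. This gives a second proof of Theorem \ref{seo}(i).

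\begin{cor}
Suppose that $[V]<1/2$ and that $u$ satisfies \eqref{ineq}. If $e^\phi u\in L^2$ and $e^\phi Pu\in\LL$ for some real linear function $\phi$, then $u\equiv0$.
\end{cor}

\begin{proof}
With $v$ and $G$ as above, $\|G\|_-\leq\|v\|_+\leq2[V]\|G\|_-<\infty$. Hence $G=0$, so $(\lambda+i\mu)\widehat v=0$ and $v=0$.
\end{proof}

The next lemma provides the finiteness needed for absorption.

\begin{lem}\label{form}
If $[V]<\infty$ and $h,\nabla_xh\in L^2(\R^{n+1})$, then
\[
\|h\|_+^2\leq[V]\big(\|h\|_2^2+\|\nabla_xh\|_2^2\big).
\]
\end{lem}

\begin{proof}
Let $g\in\LL$. Applying \eqref{res} at each time gives $|\langle(-\Delta-z)^{-1}g,g\rangle|\leq[V]\|g\|_-^2$. Letting $z\to-1$, we obtain $\int(1+|\xi|^2)^{-1}|\widehat g|^2\leq[V]\|g\|_-^2$. By the Cauchy--Schwarz inequality,
\[
|\langle h,g\rangle|^2\leq\big(\|h\|_2^2+\|\nabla_xh\|_2^2\big)[V]\,\|g\|_-^2,
\]
and \eqref{dual} finishes the proof.
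\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
Suppose that $u\not\equiv0$. Rigid motions of $\R^n$ preserve $[\,\cdot\,]$. We may therefore assume that $\omega=e_n$, and that $0$ is the largest number $c$ for which $u$ vanishes in $\{x_n<c\}$. Choose $\delta>0$ so that $E=S_{0,\delta}$ satisfies $\kappa:=2[\chi_EV]<1$.

By Lemma \ref{form} we have $\|u\|_+<\infty$, so $Pu\in\LL$ by \eqref{use}. For $\beta>0$ the function $e^{-\beta x_n}$ is at most $1$ on the support of $u$. Thus Proposition \ref{split} applies with $\phi=-\beta x_n$. Together with \eqref{use} it gives
\[
\|\chi_Ee^{-\beta x_n}u\|_+\leq\kappa\|\chi_Ee^{-\beta x_n}u\|_++2[V]e^{-\beta\delta}\|u\|_+ .
\]
All terms are finite, so $\|\chi_Ee^{\beta(\delta-x_n)}u\|_+$ remains bounded as $\beta\to\infty$. It follows that $Vu=0$, and hence $Pu=0$, almost everywhere in $\{x_n<\delta\}$.

Let $U$ be the Fourier transform of $u$ in all variables except $x_n$. For almost every $(\xi_1,\dots,\xi_{n-1},\tau)$, it solves the ordinary differential equation
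\[
\partial_{x_n}^2U=(\tau+\xi_1^2+\dots+\xi_{n-1}^2)U
\]
on $(-\infty,\delta)$, and it vanishes on $(-\infty,0)$. So $U$ vanishes on $(-\infty,\delta)$. Therefore $u=0$ in $\{x_n<\delta\}$, which is a contradiction.
\end{proof}

\section{Local unique continuation}\label{sec5}

\begin{proof}[Proof of Theorem \ref{local}]
Translate $p$ to the origin and write $X=(x,t)$. Let $r$ be the radius of the sphere, let $\nu$ be its outward unit normal at $0$, and put $\ell(X)=\langle X,\nu\rangle$. The closed ball bounded by the sphere is $\{\ell(X)\leq-|X|^2/2r\}$.

Choose $\delta>0$ so that $\{|X|\leq\delta\}$ lies in $N\cap(B\times\R)$. Since we work only in this set, we may replace $V$ by $\chi_BV$ and assume that $[V]<1/2$. Take $\eta\in C_0^\infty(\{|X|<\delta\})$ with $\eta=1$ on $\{|X|\leq\delta/2\}$. Then
\[
P(\eta u)=\eta Pu+h,\qquad h=(P\eta)u+2\nabla_x\eta\cdot\nabla_xu .
\]
By hypothesis $h\in\LL$. Moreover $h$ is supported where $|X|\geq\delta/2$ and $\ell(X)\leq-|X|^2/2r$, and therefore where $\ell\leq-\gamma$, with $\gamma=\delta^2/8r$. Lemma \ref{form} gives $\|\eta u\|_+<\infty$, so $\eta Pu\in\LL$ by \eqref{use}.

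Since $\eta u$ has compact support, Theorem \ref{carl} applies to it with $\phi=\beta\ell$ for every $\beta>0$. With \eqref{use} we get
\[
\|e^{\beta\ell}\eta u\|_+\leq2[V]\,\|e^{\beta\ell}\eta u\|_++2[V]e^{-\beta\gamma}\|h\|_-.
\]
Thus $\|e^{\beta(\ell+\gamma)}\eta u\|_+$ remains bounded as $\beta\to\infty$, and so $V\eta u=0$ almost everywhere in $\{\ell>-\gamma\}$. Also $u=0$ almost everywhere on $N\cap\{V=0\}$, because $u\in L^2(N,|V|^{-1})$. Hence $u=0$ in $\{|X|<\delta/2,\ \ell>-\gamma\}$, which is a neighborhood of the origin.
\end{proof}

\section{Concluding remarks}\label{sec6}

The proofs above use no property of a particular class of potentials. They apply to every class for which \eqref{res} is known, including the class $\mathcal S_n$ of \cite[Theorem 2.3]{S2}. They also cover time-dependent potentials with $|V(x,t)|\leq W(x)$, since \eqref{ineq} then holds with $W$.

For the two remarks below we quote a result of Chanillo and Sawyer \cite{CS}. If $n\geq3$ and $(n-1)/2<q\leq n/2$, then
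\begin{equation}\label{cs}
[V]\leq C\|V\|_{\mathcal L^{2,q}},\qquad
\|V\|_{\mathcal L^{2,q}}=\sup_{Q\text{ cube}}|Q|^{2/n}\Big(\frac1{|Q|}\int_Q|V|^q\Big)^{1/q}.
\end{equation}

\begin{rem}
Suppose that $\|\chi_BV\|_{\mathcal L^{2,q}}$ is sufficiently small for some ball $B$ centered at $p'$. Then the hypothesis $u,\nabla_xu\in L^2(N,|V|^{-1})$ can be dropped from Theorem \ref{local}. Indeed, shrink $B$ to a small radius $\delta$, shrink $N$ to lie in $B\times\R$, and replace $V$ by $\chi_B(|V|+1)$. This adds only $O(\delta^2)$ to the norm, and the weighted hypothesis becomes automatic.
\end{rem}

\begin{rem}
Smallness cannot be dropped from Theorem \ref{main}, and the vanishing assumption cannot be dropped from Theorems \ref{global} and \ref{local}. Let $n\geq3$ and $u=(1+|x|^4+t^2)^{-k}$; a similar profile is used in \cite[Section 2]{FS}. Direct differentiation shows that \eqref{ineq} holds with $V=C_k(1+|x|^4)^{-1/2}$, and $u\in\mathcal H^1_t(\LL)\cap\mathcal H^2_x(\LL)$ when $k$ is large. Since $V\leq C_k|x|^{-2}$, estimate \eqref{cs} with $q<n/2$ gives $[V]<\infty$. The integral of $V^{n/2}$ over any strip of width $\delta$ is $O(\delta)$. So \eqref{cs} with $q=n/2$ shows that the conditions on strips and balls are both satisfied. Nevertheless $u$ vanishes nowhere.
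\end{rem}

\end{document}
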